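\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\pt}{\partial_{t}}
\newcommand{\sign}{\operatorname{sign}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Energy-Critical Klein-Gordon Equation: A Short Proof]
{A Short Proof Of The Classification Above The Ground State Energy For The Energy-Critical Klein-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\in\{3,4,5\}$ and let $u$ be a real-valued solution of
\[
\partial_{tt}u-\Delta u+u=|u|^{\frac{4}{d-2}}u
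\]
in $H^{1}\times L^{2}$ whose energy is at most slightly above that of the ground states of the critical wave equation. A theorem of Roy says that $u$ crosses a small set near the ground states at most once, and that outside this set a sign decides between scattering and blow-up. We give a short proof, which differs from the original one in three places. The ejection lemma is proved in a fixed frame, without modulation. The one-pass lemma follows from a convexity inequality on the blow-up side and from a massless limit on the scattering side. Scattering away from the ground states follows from a single weak limit and a virial identity transverse to the momentum. The only large-data result that we quote concerns the wave equation at and below the ground state energy.
\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions $\vec u=(u,\pt u)$ of
\begin{equation}\label{KG}
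\partial_{tt}u-\Delta u+u=|u|^{2^{*}-2}u,\qquad 2^{*}:=\frac{2d}{d-2},\qquad d\in\{3,4,5\},
\end{equation}
with data in $\cH:=H^{1}(\R^{d})\times L^{2}(\R^{d})$. The local theory provides a solution on a maximal interval $I(u)=(-T_{-}(u),T_{+}(u))$, on which the energy
\[
E(\vec u):=\int_{\R^{d}}\frac{|\pt u|^{2}+|\nabla u|^{2}+|u|^{2}}{2}-\frac{|u|^{2^{*}}}{2^{*}}\,dx
\]
is constant. We say that $u$ scatters as $t\to\pm\infty$ if it is asymptotic in $\cH$ to a solution of the linear equation.

At small scales \eqref{KG} is governed by the wave equation $\partial_{tt}u-\Delta u=|u|^{2^{*}-2}u$, posed in $\dot\cH:=\dot H^{1}\times L^{2}$. Its ground states are the elements of $\pm\cS$, where
\[
\cS:=\Big\{\big(\lambda^{\frac{d-2}{2}}W(\lambda(\cdot-x_{0})),0\big):\ \lambda>0,\ x_{0}\in\R^{d}\Big\},\qquad
W(x):=\Big(1+\frac{|x|^{2}}{d(d-2)}\Big)^{-\frac{d-2}{2}}.
\]
Their energy for the wave equation is $E_{W}:=\frac1d\|\nabla W\|_{L^{2}}^{2}$.

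For the wave equation, the energies below $E_{W}$ were treated by Kenig and Merle \cite{KM}, the energy $E_{W}$ by Duyckaerts and Merle \cite{DM}, and the energies slightly above $E_{W}$ by Krieger, Nakanishi and Schlag \cite{KNSrad,KNS}. For \eqref{KG}, the first two regimes are due to Ibrahim, Masmoudi and Nakanishi \cite{IMN,IMNthr}, and the third to Roy \cite{Roy}. The purpose of this paper is to give a simpler proof of Roy's theorem. Let $d_{\cS}$ be the distance in $\dot\cH$ to $\cS\cup(-\cS)$, and let
\[
\cH^{\eps}:=\{\vec\phi\in\cH:\ E(\vec\phi)<E_{W}+\eps^{2}\},\qquad
\mathcal B^{\mu}:=\{\vec\phi\in\dot\cH:\ d_{\cS}(\vec\phi)\le\mu\}.
\]
We call a pair $(q,r)$ admissible if $2<q\le\infty$ and $\frac1q+\frac dr=\frac d2-1$.

\begin{thm}[Roy \cite{Roy}]\label{main}
Let $d\in\{3,4,5\}$. There are $\eps_{0},C>0$ such that for every $0<\eps\le\eps_{0}$ one can find a non-empty set $\cT\subset\mathcal B^{C\eps}\cap\cH^{\eps}$ and a continuous map $\Theta:\cH^{\eps}\setminus\cT\to\{\pm1\}$ with the following properties. For a solution $u$ of \eqref{KG} with data in $\cH^{\eps}$, set
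\[
I_{0}(u):=\{t\in I(u):\vec u(t)\in\cT\},\qquad
I_{\pm}(u):=\{t\in I(u)\setminus I_{0}(u):\Theta(\vec u(t))=\pm1\}.
\]
\begin{enumerate}[(1)]
\item $I_{0}(u)$ is an interval, possibly empty. $I_{+}(u)$ is a union of at most two unbounded intervals, and $I_{-}(u)$ is a union of at most two bounded intervals.
\item $u$ scatters as $t\to\pm\infty$ if and only if $\pm t\in I_{+}(u)$ for all large $t$. Moreover $\|u\|_{L^{q}_{t}L^{r}_{x}(I_{+}(u))}\le C_{q}\log(1/\eps)$ for every admissible $(q,r)$.
\item For all $\sigma_{1},\sigma_{2}\in\{\pm\}$ there is a solution $u$ with data in $\cH^{\eps}$ such that, for some $t_{1}<0<t_{2}$ in $I(u)$,
\[
(-\infty,t_{1})\cap I(u)\subset I_{\sigma_{1}}(u),\qquad (t_{2},\infty)\cap I(u)\subset I_{\sigma_{2}}(u).
\]
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Roy} the distance is printed as the distance to $\cS$ alone. The space-time bound in (2) is printed there on $I_{\pm}(u)$, with exponents taken from two different admissible pairs, $q=r=\frac{2(d+1)}{d-2}$ and $(q,r)=\frac{d+2}{d-2}(1,2)$. We read these as misprints for the formulation in \cite[Theorem 1.1]{KNS}: $-\cS$ plays the same role as $\cS$, and both norms are infinite on a non-empty $I_{-}(u)$. Our statement covers both pairs, and the bound is uniform in $u$, whereas \cite{Roy} asserts finiteness. As in \cite{Roy}, every $\vec\phi\in\cT$ also satisfies $\|\phi_{1}\|_{L^{2}}\lesssim\eps$.
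\end{rem}

We now describe the proof and its sources. Like \cite{KNS,Roy}, it follows the scheme of Nakanishi and Schlag \cite{NS}, which rests on an ejection lemma and a one-pass lemma. We measure everything with the single function
\[
g(\vec\phi):=\|\nabla\phi_{1}\|_{L^{2}}^{2}-\|\nabla W\|_{L^{2}}^{2},
\]
and $\Theta$ is simply $-\sign g$. The set $\cT$ consists of the states whose trajectory meets $\{|g|\le A\eps\}$ both in the past and in the future, where $A$ is a large constant. No nonlinear distance function has to be constructed.

The \emph{ejection lemma} (Proposition \ref{eject}) is proved around one fixed copy of $W$. Energy conservation bounds $\pt u$ and the mass term by the unstable mode. Since that mode grows exponentially, the drift of the scale and of the center is no larger than the mode itself. Modulation equations are therefore not needed.

The \emph{one-pass lemma} (Proposition \ref{onepass}) is obtained in \cite{Roy} from a virial identity over alternating hyperbolic and variational regions, completed on the scattering side by Bourgain's energy induction \cite{Bou}. We use neither. If $g>0$, a localized $L^{2}$ norm is convex in time, and this forbids a return. The computation behind it is that of Levine \cite{Lev} and Payne and Sattinger \cite{PS}, localized as in \cite{KM}. If $g<0$, the ejected solution is close to a solution of the wave equation that scatters, and stability forbids a return.

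\emph{Scattering away from the ground states} (Proposition \ref{far}) follows the method of \cite{KM}, but we extract one weak limit instead of a profile decomposition. A concentrating limit is ruled out by \cite{DM}, as in \cite{IMNthr}. Any other limit is ruled out by a virial identity in the directions orthogonal to the momentum, which removes the Lorentz transform and the control of the center of energy. This device is due to Pausader \cite{Pau}, and it was recently adapted to focusing Schr\"odinger equations in \cite{IKN,IN}. In our setting the required positivity is the elementary inequality \eqref{Kpos}.

Besides the Cauchy theory and classical facts about $W$, we quote only Theorem \ref{wave}, on the wave equation with energy at most $E_{W}$. It is used where \cite{Roy} appeals to \cite{KM,KNS}, and once more in the one-pass lemma. We use no result above the energy $E_{W}$ and no large-data scattering result for \eqref{KG}. In particular the scattering theorem of \cite{IMN} for \eqref{KG}, an input of \cite{Roy}, is reproved along the way.

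Section \ref{sec:not} fixes notation and collects the standard tools. Section \ref{sec:main} states five propositions and deduces parts (1) and (2). The remaining sections prove the propositions and part (3).

\section{Notation}\label{sec:not}

\subsection{General notation}
Let $p:=2^{*}-1=\frac{d+2}{d-2}>2$ and $F(u):=|u|^{p-1}u$. We write $\|\cdot\|_{r}$ for the norm of $L^{r}(\R^{d})$, $\langle\cdot,\cdot\rangle$ for the $L^{2}$ pairing, and
\[
\Sigma:=\|\nabla W\|_{2}^{2}=\|W\|_{2^{*}}^{2^{*}}=dE_{W}.
\]
We fix a smooth $\chi:\R^{d}\to[0,1]$ equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$, and set $\chi_{L}:=\chi(\cdot/L)$. Constants depend only on $d$ unless we say otherwise. Along a solution we write $g(t)$ for $g(\vec u(t))$.

\subsection{Masses and frames}
For $m\ge0$, a \emph{solution of mass $m$} is a maximal solution of
\[
\partial_{tt}u-\Delta u+m^{2}u=F(u),
\]
in $\cH$ if $m>0$ and in $\dot\cH$ if $m=0$. Its energy is $E_{m}(\vec u)$, where
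\[
\|\vec\phi\|_{(m)}^{2}:=\|\nabla\phi_{1}\|_{2}^{2}+m^{2}\|\phi_{1}\|_{2}^{2}+\|\phi_{2}\|_{2}^{2},\qquad
E_{m}(\vec\phi):=\tfrac12\|\vec\phi\|_{(m)}^{2}-\tfrac1{2^{*}}\|\phi_{1}\|_{2^{*}}^{2^{*}}.
\]
A \emph{change of frame} replaces $u$ by $\pm\lambda^{\frac{d-2}{2}}u(t_{0}\pm\lambda t,x_{0}+\lambda x)$, which has mass $\lambda m$. It preserves the energy, $g$, $d_{\cS}$, $\|\pt u\|_{2}$, $m\|u\|_{2}$ and the admissible space-time norms. Solutions of positive mass are thus solutions of \eqref{KG} seen in another frame.

\subsection{Sobolev inequality and functionals}
The sharp Sobolev inequality \cite{Aub,Tal} reads
\begin{equation}\label{sob}
\|f\|_{2^{*}}^{2^{*}}\le\Sigma\,\big(\|\nabla f\|_{2}^{2}/\Sigma\big)^{\frac{d}{d-2}}.
\end{equation}
We use two classical complements \cite{Lio,Ger}.
\begin{enumerate}[(S1)]
\item If $\|\nabla f_{n}\|_{2}^{2}\to\Sigma$ and $\|f_{n}\|_{2^{*}}^{2^{*}}\to\Sigma$, then $d_{\cS}((f_{n},0))\to0$.
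\item If $f_{n}$ is bounded in $\dot H^{1}$ and $\|f_{n}\|_{2^{*}}\gtrsim1$, then for suitable $\lambda_{n}$, $x_{n}$ a subsequence of $\lambda_{n}^{\frac{d-2}{2}}f_{n}(x_{n}+\lambda_{n}\cdot)$ has a non-zero weak limit.
\end{enumerate}
The definition of the energy can be rewritten as
\begin{equation}\label{id}
2\big(E_{m}(\vec\phi)-E_{W}\big)=\|\phi_{2}\|_{2}^{2}+m^{2}\|\phi_{1}\|_{2}^{2}+g(\vec\phi)+\tfrac{2}{2^{*}}\big(\Sigma-\|\phi_{1}\|_{2^{*}}^{2^{*}}\big).
\end{equation}
Hence, if $E_{m}(\vec\phi)<E_{W}+\eps^{2}$, then
\begin{equation}\label{lev}
\|\phi_{1}\|_{2^{*}}^{2^{*}}-\|\nabla\phi_{1}\|_{2}^{2}-m^{2}\|\phi_{1}\|_{2}^{2}\ge\frac{d\|\phi_{2}\|_{2}^{2}+2g(\vec\phi)-2d\eps^{2}}{d-2}.
\end{equation}
If $g(\vec\phi)\le0$, then \eqref{sob} gives
\begin{equation}\label{trap}
\|\phi_{1}\|_{2^{*}}^{2^{*}}\le\|\nabla\phi_{1}\|_{2}^{2},\qquad
E_{m}(\vec\phi)\ge\tfrac1d\|\vec\phi\|_{(m)}^{2}\ge E_{W}+\tfrac1d\,g(\vec\phi).
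\end{equation}
A solution with $E_{m}\le E_{W}$ and $g(0)<0$ satisfies $g<0$ on $I(u)$. Indeed, if $g$ vanished at some time, \eqref{id}, \eqref{sob} and (S1) would force $m=0$ and $\vec u\in\pm\cS$ at that time, so $u$ would be stationary.

\subsection{Strichartz estimates and Cauchy theory}
If $\partial_{tt}w-\Delta w+m^{2}w=f$ on $I\ni0$ and $(q,r)$ is admissible, then
\begin{equation}\label{str}
\sup_{t\in I}\|\vec w(t)\|_{(m)}+\|w\|_{L^{q}_{t}L^{r}_{x}(I)}\lesssim_{q}\|\vec w(0)\|_{(m)}+\|f\|_{L^{1}_{t}L^{2}_{x}(I)};
\end{equation}
see \cite{GV1,GV2,KT}. By scaling, the constant does not depend on $m\ge0$. We denote by $G_{m}f$ the solution with zero data, and set
\[
S(I):=L^{p}_{t}L^{2p}_{x}(I),\qquad X(I):=S(I)\cap L^{\infty}_{t}L^{2^{*}}_{x}(I).
\]
The pair $(p,2p)$ is admissible, and
\[
\|F(u)-F(w)\|_{L^{1}_{t}L^{2}_{x}}\lesssim\big(\|u\|_{S}+\|w\|_{S}\big)^{p-1}\|u-w\|_{S}.
\]
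Solutions belong to $S(J)$ for every compact $J\subset I(u)$ and are unique in this class. They conserve the energy and the momentum $\int\pt u\,\nabla u\,dx$. The usual contraction argument gives the following facts, uniformly in $m$.
\begin{enumerate}[(C1)]
\item There is $\eta_{0}>0$ such that, if the linear solution with data $\vec u(0)$ has norm at most $\eta_{0}$ in $S(I)$, then $I\subset I(u)$ and $\|u\|_{S(I)}\le2\eta_{0}$. If $\|\vec u(0)\|_{(m)}$ is small, then $u$ is global and $\sup_{t}\|\vec u(t)\|_{(m)}+\|u\|_{S(\R)}\lesssim\|\vec u(0)\|_{(m)}$.
\item $\|u\|_{S([0,T_{+}))}<\infty$ if and only if $T_{+}=\infty$ and $u$ scatters as $t\to\infty$. In that case $\|u(t)\|_{2^{*}}\to0$.
\item Let $e_{m}(u):=|\pt u|^{2}+|\nabla u|^{2}+m^{2}u^{2}+|x|^{-2}u^{2}+|u|^{2^{*}}$. If $\eta:=\int_{|x|>R/2}e_{m}(u)(0)\,dx$ is small, then $\int_{|x|>R+t}e_{m}(u)(t)\,dx\lesssim\eta$ for $0\le t<T_{+}$.
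\end{enumerate}
For (C3), apply (C1) to the data $(1-\chi_{R/2})\vec u(0)$, then use finite speed of propagation and the Hardy and Sobolev inequalities. We also need the standard perturbation lemma, in integral form.

\begin{lem}\label{pert}
Let $u$ be a solution of mass $m$ and $\ell$ the linear solution with the same data. Let $0\in I$, $\|w\|_{S(I)}\le B$ and $h:=w-\ell-G_{m}F(w)$. If $\|h\|_{S(I)}$ is small in terms of $B$, then $I\subset I(u)$ and
\[
\|u-w\|_{S(I)}+\|F(u)-F(w)\|_{L^{1}_{t}L^{2}_{x}(I)}\lesssim_{B}\|h\|_{S(I)}.
\]
\end{lem}

\begin{proof}
We have $u-w=G_{m}(F(u)-F(w))-h$. Split $I\cap[0,\infty)$ into $O_{B}(1)$ intervals $[t_{j},t_{j+1}]$ on which $w$ has $S$ norm at most a small $\beta$. For $t\in[t_{j},t_{j+1}]\cap I(u)$, the quantity $y:=\|u-w\|_{S([t_{j},t])}$ satisfies
\[
y\lesssim\|h\|_{S(I)}+\|F(u)-F(w)\|_{L^{1}_{t}L^{2}_{x}([0,t_{j}])}+(\beta+y)^{p-1}y.
\]
We conclude by continuity in $t$, induction on $j$ and (C2). Negative times are symmetric.
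\end{proof}

In the rest of the paper, a sequence of masses $m_{n}\to m$ is of one of two kinds: either $m_{n}=m=1$ for all $n$, or $m_{n}>0=m$. We say that $\vec\phi_{n}\to\vec\phi$ \emph{strongly} if $\vec\phi_{n}\to\vec\phi$ in $\cH$ in the first case, and if $\vec\phi_{n}\to\vec\phi$ in $\dot\cH$ and $m_{n}\|\phi_{n,1}\|_{2}\to0$ in the second.

\begin{lem}\label{cont}
Let $u_{n}$ and $U$ be solutions of masses $m_{n}\to m$ such that $\vec u_{n}(0)\to\vec U(0)$ strongly. If $0\in I\subset I(U)$ and $\|U\|_{S(I)}<\infty$, then $I\subset I(u_{n})$ for large $n$, and $u_{n}\to U$ in $X(I)$. If $m=1$, then also $\vec u_{n}\to\vec U$ in $L^{\infty}(I;\cH)$.
\end{lem}

\begin{proof}
Let $\ell_{n}$ and $\ell$ be the corresponding linear solutions. By Lemma \ref{pert} with $w=U$, and by \eqref{str}, it suffices to show that
\[
h_{n}=(\ell-\ell_{n})+(G_{m}-G_{m_{n}})F(U)\to0\quad\text{in }X(I).
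\]
This is clear if $m=1$, so let $m=0$. To prove that $\ell_{n}\to\ell$ in $X(\R)$, we may assume by \eqref{str} and density that all the data equal a fixed pair with Fourier transform in $C_{c}^{\infty}(\R^{d}\setminus\{0\})$. Then $\ell_{n}(t)\to\ell(t)$ in every $H^{s}$, locally uniformly in $t$. By stationary phase, the $L^{r}$ norms of $\ell_{n}(t)$ and $\ell(t)$ are $O(|t|^{-(d-1)(\frac12-\frac1r)})$ for $r\ge2$, uniformly in $n$. This controls large times, because $(d-1)(\frac12-\frac1{2p})>\frac1p$. The second term of $h_{n}$ is an integral in $s$ of such differences, with data $(0,F(U(s)))$ at time $s$. It tends to $0$ by Minkowski's inequality and dominated convergence.
\end{proof}

\subsection{The wave equation}
The next statement combines \cite[Theorem 1.1]{KM} and \cite[Theorem 1 and Theorem 2(a)]{DM}; see also \cite{DKM}. These references obtain scattering from a bound in $L_{t,x}^{2(d+1)/(d-2)}$, and (C2) converts it into a bound in $S$.

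\begin{thm}\label{wave}
Let $U$ be a solution of mass $0$ with $E_{0}(\vec U)\le E_{W}$ and $g(\vec U(0))<0$. Then $U$ is global and belongs to at least one of $S([0,\infty))$ and $S((-\infty,0])$. If $E_{0}(\vec U)<E_{W}$, then $U\in S(\R)$.
\end{thm}

\subsection{Linearized operator}
The operator $L_{+}:=-\Delta-pW^{p-1}$ has exactly one negative eigenvalue $-k^{2}$, with $k>0$. It is simple, with a smooth, positive, exponentially decaying eigenfunction $\rho$, normalized by $\|\rho\|_{2}=1$. The kernel of $L_{+}$ in $\dot H^{1}$ is spanned by $Y_{0}:=\frac{d-2}{2}W+x\cdot\nabla W$ and $Y_{j}:=\partial_{j}W$, $1\le j\le d$. See \cite{Rey,DM,KNS}. Set $Z_{j}:=-\Delta Y_{j}\in L^{2}\cap L^{\frac{2d}{d+2}}$. The bilinear form
\[
Q(f,h):=\langle L_{+}f,h\rangle+k^{2}\langle f,\rho\rangle\langle h,\rho\rangle
\]
is non-negative on $\dot H^{1}$, and
\begin{equation}\label{coer}
\|\nabla f\|_{2}^{2}\lesssim Q(f,f)+\langle f,\rho\rangle^{2}+\sum_{j=0}^{d}\langle f,Z_{j}\rangle^{2}.
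\end{equation}
Indeed, the right-hand side is $\|\nabla f\|_{2}^{2}$ plus a weakly continuous form, so it suffices to check that it vanishes only at $f=0$. If it vanishes, then $L_{+}f=0$ and $f$ is orthogonal in $\dot H^{1}$ to every $Y_{j}$, so $f=0$.

For a solution of mass $m>0$ in a given frame, we define the functions of time
\begin{gather*}
v:=u-W,\qquad a:=\langle v,\rho\rangle,\qquad z:=\sum_{j=0}^{d}|\langle v,Z_{j}\rangle|,\\
N:=\big(\|\nabla v\|_{2}^{2}+m^{2}\|u\|_{2}^{2}+\|\pt u\|_{2}^{2}\big)^{\frac12}.
\end{gather*}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first state five propositions. In Propositions \ref{near}, \ref{eject} and \ref{onepass}, $u$ is a solution of mass $m>0$ with $E_{m}(\vec u)<E_{W}+\eps^{2}$.

The first one, proved in Section \ref{sec:near}, compares $N$, $a$ and $g$.

\begin{prop}\label{near}
There are $N_{0},\delta_{0}>0$ such that the following holds.
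\begin{enumerate}[(i)]
\item At any time when $N\le N_{0}$,
\begin{gather}
\langle u,\rho\rangle\gtrsim1,\qquad m+|g|\lesssim N,\qquad a''=k^{2}a+O(N^{2}),\label{n1}\\
\|\pt u\|_{2}\lesssim|a|+\eps+N^{\frac32},\qquad N\lesssim|a|+\eps+z,\label{n2}\\
\sigma g\ge c|a|-C(\eps+N^{\frac32})\quad\text{if }\sigma\in\{\pm1\}\text{ and }\sigma a\ge0.\label{n3}
\end{gather}
\item If $|g(t_{0})|\le\delta_{0}$ and $\eps\le\delta_{0}$, there is a change of frame taking $t_{0}$ to $0$ after which $N(0)\le N_{0}$ and
\[
N(0)+\eps\sim|a(0)|+\eps\sim|g(0)|+\eps.
\]
In particular $d_{\cS}(\vec u)+\|\pt u\|_{2}+m\|u\|_{2}\lesssim|g|+\eps$ at time $t_{0}$.
\end{enumerate}
\end{prop}

The second one, proved in Section \ref{sec:eject}, is the ejection lemma.

\begin{prop}\label{eject}
For every $M\ge1$ there is $\delta_{1}>0$ such that the following holds, with constants depending on $M$. Let $\sigma\in\{\pm1\}$ and $b:=\sigma(a'+ka)$. Assume that
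\[
\sigma a(0)\ge0,\qquad N(0)+\eps\le Mb(0),\qquad b(0)<\delta_{1}.
\]
Then there is $T\in(0,T_{+})$ such that $b(T)=\delta_{1}$ and:
\begin{enumerate}[(i)]
\item $N\le N_{0}$ and $\frac k2b\le b'\le2kb$ on $[0,T]$, so that $T\sim\log(\delta_{1}/b(0))$;
\item $T\lesssim\|u\|_{S([0,T])}^{p}\lesssim1+T$;
\item $\sigma g\ge cb-C\eps$ for $1\le t\le T$, and on all of $[0,T]$ if $b(0)\le M|a(0)|$.
\end{enumerate}
\end{prop}

Let $E_{c}$ be the supremum of the numbers $\mathcal E\le E_{W}$ for which $\|u\|_{S(I(u))}$ is uniformly bounded over all solutions of positive mass with energy at most $\mathcal E$ and $g(0)<0$. By \eqref{trap} and (C1), $E_{c}>0$. The third proposition, proved in Section \ref{sec:comp}, says that a large solution with energy $E_{c}$ cannot split.

\begin{prop}\label{comp}
Let $u_{n}$ be solutions of masses $m_{n}\to m$ such that
\[
\limsup E_{m_{n}}(\vec u_{n})\le E_{c},\qquad\limsup g(\vec u_{n}(0))<0,\qquad\|u_{n}\|_{S(I(u_{n}))}\to\infty.
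\]
If $\vec u_{n}(0)$ converges weakly in $\dot\cH$ to some $\vec\phi\ne0$, then it converges strongly.
\end{prop}

The fourth one, proved in Section \ref{sec:far}, bounds the solutions that stay away from the ground states.

\begin{prop}\label{far}
We have $E_{c}=E_{W}$. Moreover, for every $\delta>0$ there are $\eps(\delta)>0$ and $B(\delta)<\infty$ such that every solution of \eqref{KG} with $E(\vec u)<E_{W}+\eps(\delta)^{2}$ and $g\le-\delta$ on an interval $I$ satisfies $\|u\|_{S(I)}\le B(\delta)$.
\end{prop}

The last one, proved in Section \ref{sec:onepass}, is the one-pass lemma.

\begin{prop}\label{onepass}
There are $A,C_{*}\ge1$ and $c_{*},\delta_{*}\in(0,\frac12)$ such that the following holds. Suppose that $\delta:=|g(t_{0})|$ lies in $[A\eps,\delta_{*}]$. Then $|g|>c_{*}\delta$ on $J$, where $J$ is one of the two intervals $I(u)\cap[t_{0},\infty)$ and $I(u)\cap(-\infty,t_{0}]$. If $g(t_{0})<0$, then in addition $\|u\|_{S(J)}^{p}\le C_{*}\log(1/\delta)$.
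\end{prop}

We now deduce parts (1) and (2) of Theorem \ref{main}. Proposition \ref{onepass} remains true if $A$ is increased, and we take $A$ large enough for Section \ref{sec:ex} as well. Let $A':=A/c_{*}$, and let $\eps$ be small.

Define $\cT$ as the set of $\vec\phi\in\cH^{\eps}$ whose solution satisfies $|g(t_{1})|\le A\eps$ and $|g(t_{2})|\le A\eps$ for some $t_{1}\le0\le t_{2}$ in its maximal interval. Then $I_{0}(u)$ is the convex hull of $\{t\in I(u):|g(t)|\le A\eps\}$, so it is an interval, closed in $I(u)$. We claim that
\begin{equation}\label{sand}
\cH^{\eps}\cap\{|g|\le A\eps\}\subset\cT\subset\cH^{\eps}\cap\{|g|\le A'\eps\}.
\end{equation}
The first inclusion is obvious. If the second failed, we would have $|g(t_{0})|=A'\eps$ for some $t_{0}\in(t_{1},t_{2})$. Proposition \ref{onepass} would then give $|g|>A\eps$ at $t_{1}$ or at $t_{2}$, which is absurd.

By \eqref{sand} and Proposition \ref{near}(ii), $d_{\cS}(\vec\phi)+\|\phi_{1}\|_{2}\lesssim\eps$ on $\cT$. Section \ref{sec:ex} exhibits elements of $\cT$. Since $g\neq0$ on $\cH^{\eps}\setminus\cT$, the map
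\[
\Theta:=-\sign g
\]
is continuous there. The set $I(u)\setminus I_{0}(u)$ has at most two components. Let $J$ be one of them. Then $|g|>A\eps$ on $J$. At least one endpoint of $J$ is an endpoint of $I(u)$, and any other endpoint lies in $I_{0}(u)$.

\emph{Case $\Theta=-1$ on $J$.} Let $y:=\|u\|_{2}^{2}$. By \eqref{lev} and $g>A\eps$, there is $\kappa>0$ such that on $J$
\[
y''=2\big(\|\pt u\|_{2}^{2}+\|u\|_{2^{*}}^{2^{*}}-\|\nabla u\|_{2}^{2}-\|u\|_{2}^{2}\big)\ge4\big(1+\tfrac1{d-2}\big)\|\pt u\|_{2}^{2}+\kappa.
\]
Since $(y')^{2}\le4y\|\pt u\|_{2}^{2}$, the positive function $y^{-1/(d-2)}$ is concave on $J$. If $J$ contained a half-line, then $y$ would tend to infinity along it and this concave function would tend to $0$, which is impossible. So $J$ is bounded.

\emph{Case $\Theta=1$ on $J$.} Let $J^{+}$ be the set of $t\in J$ such that $\|u\|^{p}_{S(J\cap[t,\infty))}\le C_{*}\log(1/\eps)$, and define $J^{-}$ in the same way with $(-\infty,t]$. These are a final and an initial segment of $J$, possibly empty. On each of them $\|u\|_{S}^{p}\le C_{*}\log(1/\eps)$, by monotone convergence. By Proposition \ref{onepass}, $g<-\delta_{*}$ on the interval $J\setminus(J^{+}\cup J^{-})$, so Proposition \ref{far} applies there. Altogether $\|u\|_{S(J)}^{p}\lesssim\log(1/\eps)$. By (C2), each endpoint that $J$ shares with $I(u)$ is infinite, and $u$ scatters there. The other admissible norms are bounded by \eqref{str} and \eqref{trap}.

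Conversely, if $u$ scatters as $t\to\infty$, then $\|u(t)\|_{2^{*}}\to0$. By \eqref{id}, $\limsup g(t)\le2\eps^{2}-\frac2{2^{*}}\Sigma<-A'\eps$, so $t\in I_{+}(u)$ for large $t$ by \eqref{sand}. The same holds as $t\to-\infty$. This proves (1) and (2).

\section{Proof of Proposition \ref{near}}\label{sec:near}

(i) Let $\omega:=\langle W,\rho\rangle>0$. For small $N_{0}$ we have $\|u\|_{2}\ge\langle u,\rho\rangle\ge\omega/2$, hence $m\lesssim m\|u\|_{2}\le N$. Since $-\Delta W=W^{p}$,
\begin{equation}\label{gexp}
g=2\langle W^{p},v\rangle+\|\nabla v\|_{2}^{2},
\end{equation}
so $|g|\lesssim N$. We pair the equation
\[
\partial_{tt}v+L_{+}v=-m^{2}u+O(W^{p-2}v^{2}+|v|^{p})
\]
with $\rho$, and obtain $a''=k^{2}a+O(m^{2}+N^{2})$. This proves \eqref{n1}.

Since $2^{*}>3$, Taylor's formula gives
\begin{equation}\label{Eexp}
2(E_{m}(\vec u)-E_{W})=\|\pt u\|_{2}^{2}+m^{2}\|u\|_{2}^{2}+Q(v,v)-k^{2}a^{2}+O(N^{3}).
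\end{equation}
Hence
\begin{equation}\label{Ebd}
\|\pt u\|_{2}^{2}+m^{2}\|u\|_{2}^{2}+Q(v,v)\le k^{2}a^{2}+2\eps^{2}+CN^{3}.
\end{equation}
Together with \eqref{coer}, this proves \eqref{n2}.

Next, $L_{+}W=-(p-1)W^{p}$. Therefore $0\le Q(W,W)=k^{2}\omega^{2}-(p-1)\Sigma$, that is, $Q(W,W)=\theta^{2}k^{2}\omega^{2}$ with $0\le\theta<1$. Also
\[
(p-1)\langle W^{p},v\rangle=k^{2}\omega a-Q(W,v).
\]
By the Cauchy-Schwarz inequality for $Q$ and by \eqref{Ebd},
\[
|Q(W,v)|\le\theta k^{2}\omega|a|+C(\eps+N^{\frac32}).
\]
Since $\theta<1$, \eqref{n3} follows from \eqref{gexp}.

(ii) By \eqref{id} and \eqref{sob}, both $\|\pt u\|_{2}^{2}+m^{2}\|u\|_{2}^{2}$ and $\Sigma-\|u\|_{2^{*}}^{2^{*}}$ are $O(\delta_{0})$ at time $t_{0}$. By (S1), $d_{\cS}(\vec u(t_{0}))$ is small if $\delta_{0}$ is. This distance is attained, because the ground states tend weakly to $0$ when their parameters leave all compact sets. Choose the frame in which $t_{0}=0$ and the nearest point is $(W,0)$. Then $N(0)$ is as small as we wish, and minimality gives $z(0)=0$. At time $0$, \eqref{n1}, \eqref{n2} and \eqref{n3} now yield
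\[
|g|\lesssim N\lesssim|a|+\eps\lesssim|g|+\eps+N^{\frac32},
\]
and the last term can be absorbed. \qed

\section{Proof of Proposition \ref{eject}}\label{sec:eject}

We first record a local existence statement. There is $\tau>0$ such that, if $N(t_{0})$ is small, then $u$ exists on $[t_{0},t_{0}+\tau]$ with $S$ norm at most $2\eta_{0}$. To see this, fix $\psi\in C_{c}^{\infty}$ with $\|\nabla(\psi-W)\|_{2}\ll\eta_{0}$. Since $m\lesssim N(t_{0})$, we have $\|\vec u(t_{0})-(\psi,0)\|_{(m)}\ll\eta_{0}$. The linear solution with data $(\psi,0)$ is bounded in $H^{d}\subset L^{2p}$, uniformly in $t$ and $m$. So (C1) applies for small $\tau$.

Let $\alpha:=\sigma a$, so that $b=\alpha'+k\alpha$. Let $M'>M$ be chosen below, and let $\delta_{1}$ be small in terms of $M'$. Let $T$ be the supremum of the times $t<T_{+}$ such that $N\le M'b$ and $b\le\delta_{1}$ on $[0,t]$. The estimates that follow hold on $[0,T)$, and their constants do not depend on $M$ or $M'$.

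By \eqref{n1}, $b'=kb+O(N^{2})$, so $\frac k2b\le b'\le2kb$. In particular $b$ increases, $\eps\le Mb$, and $\int_{0}^{t}b\le\frac2kb(t)$. The formula
\begin{equation}\label{duh}
\alpha(t)=e^{-kt}\alpha(0)+\int_{0}^{t}e^{-k(t-s)}b(s)\,ds
\end{equation}
gives $0\le\alpha\lesssim N(0)+b\lesssim Mb$. By \eqref{n2}, $\|\pt u\|_{2}\lesssim Mb+(M'b)^{\frac32}\lesssim Mb$. Since $Z_{j}\in L^{2}$, it follows that
\[
z(t)\lesssim N(0)+\int_{0}^{t}\|\pt u\|_{2}\,ds\lesssim Mb(t).
\]
Using \eqref{n2} again, we get $N\le C_{1}Mb$ for an absolute constant $C_{1}\ge1$. We choose $M':=2C_{1}M$, so the constraint on $N$ is never saturated. Since $b$ grows exponentially, $T<\infty$, and by local existence $T<T_{+}$. Hence $b(T)=\delta_{1}$, and (i) holds.

The upper bound in (ii) follows from local existence. The lower bound follows from $\|u(t)\|_{2p}\gtrsim\langle u(t),\rho\rangle\gtrsim1$.

Finally, insert $b(s)\ge e^{-2k(t-s)}b(t)$ into \eqref{duh}. This gives
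\[
\frac{\alpha(t)}{b(t)}\ge e^{-3kt}\,\frac{\alpha(0)}{b(0)}+\frac{1-e^{-3kt}}{3k}.
\]
So $\alpha\gtrsim_{M}b$ in both situations of (iii). We conclude by \eqref{n3}, since $N^{\frac32}\le(M')^{\frac32}\delta_{1}^{\frac12}b$. \qed

\section{Proof of Proposition \ref{comp}}\label{sec:comp}

By \eqref{trap}, $\|\vec u_{n}(0)\|_{(m_{n})}$ is bounded. In particular, if $m=1$, the weak convergence holds in $\cH$. Choose $\vec\phi_{n}\in\cH$ converging strongly to $\vec\phi$: take $\vec\phi_{n}=\vec\phi$ if $m=1$, and use density if $m=0$. Let $U_{n}$ and $r_{n}$ be the solutions of mass $m_{n}$ with data $\vec\phi_{n}$ and $\vec u_{n}(0)-\vec\phi_{n}$. Let $U$ be the solution of mass $m$ with data $\vec\phi$.

Suppose that $\|\vec r_{n}(0)\|_{(m_{n})}$ is bounded away from $0$ along a subsequence. Since $\vec r_{n}(0)\rightharpoonup0$, Rellich's theorem and the Brezis-Lieb lemma \cite{BL} give, along a further subsequence,
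\begin{align*}
\|\nabla u_{n}(0)\|_{2}^{2}&=\|\nabla\phi_{1}\|_{2}^{2}+\|\nabla r_{n}(0)\|_{2}^{2}+o(1),\\
E_{m_{n}}(\vec u_{n})&=E_{m}(\vec\phi)+E_{m_{n}}(\vec r_{n})+o(1).
\end{align*}
The first line shows that $g(\vec\phi)<0$ and, for large $n$, $g(\vec r_{n}(0))<0$. By \eqref{trap}, both energies on the right of the second line are then bounded below by a positive constant. So both stay below $E_{c}$ by a fixed amount.

By the definition of $E_{c}$, $r_{n}$ is global and bounded in $S(\R)$. By \eqref{trap}, $\|\vec r_{n}(t)\|_{(m_{n})}$ is uniformly bounded. Also $U\in S(\R)$, by the definition of $E_{c}$ if $m=1$ and by Theorem \ref{wave} if $m=0$. By Lemma \ref{cont}, $U_{n}\to U$ in $S(\R)$.

We claim that $r_{n}\to0$ in $L^{p}_{loc}(\R^{1+d})$. The sequence is bounded in $H^{1}_{loc}(\R^{1+d})$ and in $L^{\infty}_{t}L^{2^{*}}_{x}$, and $p<2^{*}$, so it is precompact in $L^{p}_{loc}$. Any limit $r$ lies in $S(\R)$ and is a weak solution of the equation of mass $m$ with zero data. Hence $r=G_{m}F(r)$, and $r=0$ by uniqueness.

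Now
\[
|F(U_{n}+r_{n})-F(U_{n})-F(r_{n})|\lesssim|U_{n}|^{p-1}|r_{n}|+|U_{n}||r_{n}|^{p-1},
\]
and the right-hand side tends to $0$ in $L^{1}_{t}L^{2}_{x}(\R)$. Indeed, by H\"older's inequality and density we may replace $U_{n}$ by a fixed function in $C_{c}^{\infty}(\R^{1+d})$. On its support, $r_{n}\to0$ in $L^{1}_{t}L^{2}_{x}$ and in $L^{p-1}_{t}L^{2p-2}_{x}$, by interpolation between the claim and the bound in $S$. Lemma \ref{pert} with $w=U_{n}+r_{n}$ then shows that $u_{n}$ is bounded in $S(\R)$, contrary to our hypothesis. Hence $\|\vec r_{n}(0)\|_{(m_{n})}\to0$. \qed

\section{Proof of Proposition \ref{far}}\label{sec:far}

Suppose that one of the two assertions fails. Then there are $\delta>0$, solutions $u_{n}$ of \eqref{KG} and intervals $I_{n}\subset I(u_{n})$ such that
\[
\limsup E(\vec u_{n})\le E_{c},\qquad g(\vec u_{n})\le-\delta\ \text{ on }I_{n},\qquad\|u_{n}\|_{S(I_{n})}\to\infty.
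\]
If $E_{c}<E_{W}$, the bound on $g$ comes from \eqref{trap}. After time translations, $0\in I_{n}$ and the $S$ norms on both $I_{n}\cap[0,\infty)$ and $I_{n}\cap(-\infty,0]$ tend to infinity.

Call a sequence with these properties \emph{bad}; infinite norms are allowed. Call a solution $U$ of \eqref{KG} \emph{critical} if $E(\vec U)\le E_{c}$, $g\le-\delta$ on $I(U)$, and the $S$ norm of $U$ is infinite on both $[0,T_{+})$ and $(-T_{-},0]$.

\begin{claim}\label{PS}
If $(u_{n})$ is bad, then for suitable $x_{n}$ a subsequence of $\vec u_{n}(0,\cdot+x_{n})$ converges in $\cH$ to the data of a critical solution.
\end{claim}

\begin{proof}
Choose $s_{n}\in I_{n}$, $s_{n}>0$, with $\|u_{n}\|_{S([0,s_{n}])}=1$. Fix an admissible $(q,r)$ with $q<p$. By \eqref{str} and \eqref{trap}, $u_{n}$ is bounded in $L^{q}_{t}L^{r}_{x}([0,s_{n}])$. Since $S$ interpolates between this space and $L^{\infty}_{t}L^{2^{*}}_{x}$, there is $t_{n}\in[0,s_{n}]$ with $\|u_{n}(t_{n})\|_{2^{*}}\gtrsim1$. By (S2), for suitable $m_{n}>0$ and $x_{n}$, and along a subsequence, the solutions
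\[
w_{n}(t,x):=m_{n}^{\frac{d-2}{2}}u_{n}(t_{n}+m_{n}t,x_{n}+m_{n}x)
\]
of mass $m_{n}$ satisfy $\vec w_{n}(0)\rightharpoonup\vec\phi$ with $\phi_{1}\ne0$. The masses are bounded, because $m_{n}\|w_{n}(0)\|_{2}\lesssim1$ and $\liminf\|w_{n}(0)\|_{2}>0$. So we may assume that $m_{n}\to m$. If $m>0$, we can undo the dilation and take $m_{n}=m=1$.

By Proposition \ref{comp} the convergence is strong. Let $U$ be the solution of mass $m$ with data $\vec\phi$. Then $E_{m}(\vec U)\le E_{c}$ and $g(\vec\phi)\le-\delta$. The $S$ norm of $U$ is infinite on both sides of $0$, for otherwise (C2) and Lemma \ref{cont} would bound $w_{n}$ on a half-line. Theorem \ref{wave} therefore excludes $m=0$, so $m=1$.

Let $J\ni0$ be a compact subinterval of $I(U)$. By Lemma \ref{cont}, $\vec w_{n}\to\vec U$ in $L^{\infty}(J;\cH)$ and $w_{n}\to U$ in $S(J)$. In particular $w_{n}$ is bounded in $S(J)$, which forces $J\subset I_{n}-t_{n}$ for large $n$. Hence $g(\vec U)\le-\delta$ on $J$, and $U$ is critical.

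Finally take $J=[-s,0]$ with $\|U\|_{S(J)}>1$. Since $\|w_{n}\|_{S([-t_{n},0])}\le1$, we have $t_{n}<s$ for large $n$. Along a subsequence $t_{n}\to t_{*}$, and then $\vec u_{n}(0,\cdot+x_{n})=\vec w_{n}(-t_{n})\to\vec U(-t_{*})$.
\end{proof}

In particular a critical solution $U$ exists. Any sequence of time translates of $U$ is bad, so Claim \ref{PS} applies to it. With Lemma \ref{cont}, this shows that the time of existence of $U$ from $t\in I(U)$ is bounded below. Hence every critical solution is global. In the same way
\begin{equation}\label{low}
\inf_{t\in\R}\int_{t}^{t+1}\|U(s)\|_{2^{*}}^{2^{*}}\,ds>0,
\end{equation}
since otherwise some critical solution would vanish on $[0,1]$. The next claim completes the proof.

\begin{claim}
There is no critical solution.
\end{claim}

\begin{proof}
Write $x=(x_{1},x')$, and let $\nabla'$ be the gradient in $x'$. After a rotation, the momentum of $U$ is parallel to the first axis, so that $\int\pt U\,\nabla'U\,dx=0$ for all $t$. Let
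\[
K:=\|\nabla'U\|_{2}^{2}-\tfrac{d-1}{d}\|U\|_{2^{*}}^{2^{*}},\qquad\nu:=\|U\|_{2^{*}}^{2^{*}}/\Sigma.
\]
By \eqref{trap}, $\nu\le1-\delta/\Sigma$. If $\nu>0$, the function $f(x):=U(t,\nu x_{1},x')$ has $\|f\|_{2^{*}}^{2^{*}}=\Sigma$, so $\|\nabla f\|_{2}^{2}\ge\Sigma$ by \eqref{sob}. This inequality and $E(\vec U)\le E_{W}$ give, respectively,
\[
K+\nu^{2}\|\partial_{1}U\|_{2}^{2}\ge\nu E_{W},\qquad\|\partial_{1}U\|_{2}^{2}+K+\nu E_{W}\le2E_{W}.
\]
Eliminating $\|\partial_{1}U\|_{2}$, we get $(1-\nu^{2})K\ge\nu(1-\nu)^{2}E_{W}$. Thus
\begin{equation}\label{Kpos}
K\ge\frac{\nu(1-\nu)}{1+\nu}E_{W}\gtrsim_{\delta}\|U\|_{2^{*}}^{2^{*}},
\end{equation}
which also holds when $\nu=0$.

Multiplying \eqref{KG} by $\chi_{L}(x'\cdot\nabla'U+\frac{d-1}{2}U)$ and integrating by parts, we obtain
\[
V_{L}'=-K+O\Big(\int_{|x|>L}e_{1}(U)\,dx\Big),\qquad V_{L}:=\int\chi_{L}\Big(x'\cdot\nabla'U+\frac{d-1}{2}U\Big)\pt U\,dx.
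\]
Take $L=2n$ and integrate over $[0,n]$. By (C3) with $R=n$, the error term tends to $0$ uniformly on this interval as $n\to\infty$. By \eqref{low} and \eqref{Kpos}, there is $\kappa>0$ such that
\begin{equation}\label{vir}
V_{2n}(0)-V_{2n}(n)\ge\kappa n\quad\text{for large }n.
\end{equation}

On the other hand, Claim \ref{PS} gives $\vec U(n,\cdot+x_{n})\to\vec\psi$ in $\cH$ along a subsequence. The function $H(x):=\chi(x)x'$ is bounded and Lipschitz. Along a further subsequence, $H(\frac{x_{n}+x}{2n})$ therefore converges pointwise to a constant vector $H_{\infty}$. By dominated convergence,
\[
\frac{V_{2n}(n)}{2n}=\int H\Big(\frac{x}{2n}\Big)\cdot\nabla'U(n)\,\pt U(n)\,dx+O\Big(\frac1n\Big)\longrightarrow H_{\infty}\cdot\int\psi_{2}\,\nabla'\psi_{1}\,dx=0.
\]
Likewise $V_{2n}(0)/n\to0$. This contradicts \eqref{vir}.
\end{proof}

\section{Proof of Proposition \ref{onepass}}\label{sec:onepass}

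We work in the frame given by Proposition \ref{near}(ii). If $A$ is large, then $N(0)\sim|a(0)|\sim\delta$. Let $\sigma:=\sign a(0)$, and reverse time if necessary so that $\sigma a'(0)\ge0$. Then $k|a(0)|\le b(0)\lesssim N(0)$.

Hence, for small $\delta_{*}$, Proposition \ref{eject} applies with an absolute constant $M$, and $b(0)\le M|a(0)|$. This fixes $\delta_{1}$. Since $b\ge b(0)\gtrsim\delta\ge A\eps$, we can increase $A$ and find $c_{*}\in(0,\frac12)$ such that
\begin{equation}\label{ej}
\sigma g\gtrsim b\quad\text{and}\quad\sigma g\ge2c_{*}\delta\qquad\text{on }[0,T].
\end{equation}
In particular $\sigma=\sign g(0)$. We show that $J=[0,T_{+})$ has the required properties if $\delta_{*}$ is small enough.

\subsection{$\mathbf{\Theta=-1}$}
Here $\sigma=1$. Suppose that $g$ returns to the value $c_{*}\delta$, and let $T'>T$ be the first time at which it does. By \eqref{ej} and $b'\le2kb$,
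\begin{equation}\label{big}
\int_{0}^{T'}g\,dt\gtrsim\int_{0}^{T}b\,dt\ge\frac{\delta_{1}-b(0)}{2k}\gtrsim1.
\end{equation}
Let
\[
R:=\delta^{-\frac32},\qquad L:=R+T',\qquad y(t):=\int\chi_{L}u^{2}\,dx,\qquad\zeta:=\sqrt{1+y}.
\]
Since $u(0)=W+v(0)$, we have $\int_{|x|>R/2}e_{m}(u)(0)\,dx\lesssim R^{2-d}+N(0)^{2}\lesssim\delta^{\frac32}$. By (C3), $\int_{|x|>L}e_{m}(u)\,dx\lesssim\delta^{\frac32}$ on $[0,T']$. On this interval $g\ge c_{*}\delta$, and $\eps\le\delta$. So \eqref{lev} gives, for small $\delta_{*}$,
\begin{align*}
\frac{y''}{2}&=\int\chi_{L}|\pt u|^{2}\,dx+\|u\|_{2^{*}}^{2^{*}}-\|\nabla u\|_{2}^{2}-m^{2}\|u\|_{2}^{2}+O(\delta^{\frac32})\\
&\ge\int\chi_{L}|\pt u|^{2}\,dx+\frac{g}{d-2}.
\end{align*}
By Cauchy-Schwarz, $(\zeta')^{2}\le\int\chi_{L}|\pt u|^{2}\,dx$. Since $y''/2=\zeta\zeta''+(\zeta')^{2}$, we obtain
\begin{equation}\label{conv}
\zeta\zeta''\ge\frac{g}{d-2}>0\qquad\text{on }[0,T'].
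\end{equation}

By Proposition \ref{near}(ii), $|\zeta'|\le\|\pt u\|_{2}\lesssim\delta$ at $t=0$ and at $t=T'$. Since $\zeta$ is convex, $|\zeta'|\lesssim\delta$ on all of $[0,T']$. Therefore
\[
\zeta\lesssim1+\|W\|_{L^{2}(|x|<2L)}+L\|v(0)\|_{2^{*}}+\delta T'\lesssim L^{\frac12}+\delta L\lesssim\delta^{\frac34}L.
\]
Integrating \eqref{conv} and using $g\ge c_{*}\delta$ once more, we get
\[
\int_{0}^{T'}g\,dt\lesssim\delta^{\frac34}L\,\big(\zeta'(T')-\zeta'(0)\big)\lesssim\delta^{\frac74}(R+T')\lesssim\delta^{\frac14}+\delta^{\frac34}\int_{0}^{T'}g\,dt.
\]
For small $\delta_{*}$ this contradicts \eqref{big}.

\subsection{$\mathbf{\Theta=1}$}
Here $\sigma=-1$. By Proposition \ref{eject}, $\|u\|_{S([0,T])}^{p}\lesssim\log(1/\delta)$. It therefore suffices to find an integer $n$ such that, whenever $\delta\le1/n$,
\begin{equation}\label{after}
g\le-1/n\ \text{ on }[T,T_{+})\qquad\text{and}\qquad\|u\|_{S([T,T_{+}))}\le n.
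\end{equation}
We then take $\delta_{*}\le1/n$.

Suppose that for every large $n$ some solution $u_{n}$, with parameters $\eps_{n}\le\delta_{n}\le1/n$, violates \eqref{after}. Translate time so that its ejection interval becomes $[-T_{n},0]$. By \eqref{n1}, its mass satisfies $m_{n}\lesssim\delta_{n}\to0$. By Proposition \ref{eject}, $T_{n}\to\infty$ and
\begin{equation}\label{back}
\|u_{n}\|_{S([-T_{n},0])}\to\infty.
\end{equation}
By \eqref{ej}, $g(\vec u_{n}(0))\le-c\delta_{1}$. By Proposition \ref{far}, $\limsup E_{m_{n}}(\vec u_{n})\le E_{W}=E_{c}$. Along a subsequence $\vec u_{n}(0)\rightharpoonup\vec\phi$, and $\vec\phi\ne0$ because $\langle u_{n}(0),\rho\rangle\gtrsim1$. By Proposition \ref{comp} the convergence is strong.

Let $U$ be the solution of mass $0$ with data $\vec\phi$. It satisfies the hypotheses of Theorem \ref{wave}. By \eqref{back} and Lemma \ref{cont}, $U\notin S((-\infty,0])$. Hence $U\in S([0,\infty))$, and $u_{n}\to U$ in $X([0,\infty))$.

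Since $g(\vec U)<0$ at all times, \eqref{trap} gives $\|U(t)\|_{2^{*}}^{2^{*}}<\Sigma$ for every $t$. This norm also tends to $0$ as $t\to\infty$, so its supremum over $t\ge0$ is less than $\Sigma$. By \eqref{id},
\[
\limsup_{n\to\infty}\ \sup_{t\ge0}g(\vec u_{n}(t))\le\tfrac2{2^{*}}\Big(\sup_{t\ge0}\|U(t)\|_{2^{*}}^{2^{*}}-\Sigma\Big)<0.
\]
As $u_{n}$ is also bounded in $S([0,\infty))$, it satisfies \eqref{after} for large $n$ in our subsequence. This is a contradiction. \qed

\section{Proof of Theorem \ref{main} $(3)$}\label{sec:ex}

Choose $\psi\in H^{1}$ with $\|\nabla(\psi-W)\|_{2}\le\eps^{2}$ and $\langle\psi-W,\rho\rangle=0$, by truncating $W$ and adding a small multiple of $\rho$. For $(\alpha,\beta)\in\{(\pm1,0),(0,\pm1)\}$ let
\[
\vec\phi:=(\psi+\eps\alpha\rho,\ \eps\beta\rho),
\]
and choose $m>0$ so small that $m\|\phi_{1}\|_{2}\le\eps^{2}$. Let $u$ be the solution of mass $m$ with data $\vec\phi$. Then $N(0)\lesssim\eps$, $a(0)=\eps\alpha$ and $a'(0)=\eps\beta$. Since $Q(\rho,\cdot)=0$, \eqref{Eexp} gives
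\[
2(E_{m}(\vec u)-E_{W})=\eps^{2}(\beta^{2}-k^{2}\alpha^{2})+O(\eps^{3})<2\eps^{2}.
\]
By \eqref{n1}, $|g(0)|\le A\eps$ if $A$ was chosen large enough. Rescaled to mass $1$, $u$ is thus a solution of \eqref{KG} with data in $\cT$. In particular $\cT\neq\emptyset$.

With $\sigma:=\alpha+\beta$ we have $\sigma a(0)\ge0$ and $b(0)\sim\eps$, so Proposition \ref{eject} applies with an absolute constant $M$. For small $\eps$ it gives a time $T\ge1$ with $\sigma g(T)\ge c\delta_{1}-C\eps>A'\eps$. By \eqref{sand}, $T\notin I_{0}(u)$. As $I_{0}(u)$ is an interval containing $0$, we have $\Theta=-(\alpha+\beta)$ on $[T,T_{+})$.

Reversing time changes $\beta$ into $-\beta$, so $\Theta=-(\alpha-\beta)$ near $-T_{-}$. The pair $(\alpha-\beta,\alpha+\beta)$ takes all four values in $\{\pm1\}^{2}$, which proves (3). \qed

\begin{thebibliography}{99}

\bibitem{Aub} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

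\bibitem{Bou} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Universality of the blow-up profile for small type II blow-up solutions of the energy-critical wave equation: the nonradial case}, J. Eur. Math. Soc. 14 (2012), 1389--1454.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamics of threshold solutions for energy-critical wave equation}, Int. Math. Res. Pap. (2008), Art. ID rpn002; arXiv:0710.5934.

\bibitem{Ger} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

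\bibitem{GV1} J. Ginibre and G. Velo, \emph{Time decay of finite energy solutions of the non linear Klein-Gordon and Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 43 (1985), 399--442.

\bibitem{GV2} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, \emph{Scattering threshold for the focusing nonlinear Klein-Gordon equation}, Anal. PDE 4 (2011), 405--460; correction, Anal. PDE 9 (2016), 503--514.

\bibitem{IMNthr} S. Ibrahim, N. Masmoudi and K. Nakanishi, \emph{Threshold solutions in the case of mass-shift for the critical Klein-Gordon equation}, Trans. Amer. Math. Soc. 366 (2014), 5653--5669.

\bibitem{IKN} T. Inui, K. Komada and K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

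\bibitem{IN} T. Inui and K. Nishimura, \emph{Scattering for the quadratic NLS system in $\R^{5}$ without mass resonance or radial symmetry}, arXiv:2609.32364.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. 201 (2008), 147--212.

\bibitem{KNSrad} J. Krieger, K. Nakanishi and W. Schlag, \emph{Global dynamics away from the ground state for the energy-critical nonlinear wave equation}, Amer. J. Math. 135 (2013), 935--965.

\bibitem{KNS} J. Krieger, K. Nakanishi and W. Schlag, \emph{Global dynamics of the nonradial energy-critical wave equation above the ground state energy}, Discrete Contin. Dyn. Syst. 33 (2013), 2423--2450.

\bibitem{Lev} H. A. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. 192 (1974), 1--21.

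\bibitem{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the focusing nonlinear Klein-Gordon equation}, J. Differential Equations 250 (2011), 2299--2333.

\bibitem{Pau} B. Pausader, \emph{Scattering for the defocusing beam equation in low dimensions}, Indiana Univ. Math. J. 59 (2010), 791--822; arXiv:0903.3777.

\bibitem{PS} L. E. Payne and D. H. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. 22 (1975), 273--303.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{Roy} T. Roy, \emph{Global dynamics above the ground state energy for the energy-critical Klein-Gordon equation}, arXiv:2205.11497.

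\bibitem{Tal} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) 110 (1976), 353--372.

\end{thebibliography}

\end{document}
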